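\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Mean field limit of vortex filaments with the singular Biot--Savart interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local solutions of the 3D Euler equations with compactly supported vorticity in $H^s$, $s>3/2$, are shown to be mean field limits of closed vortex filaments that interact through the exact, unmollified Biot--Savart law. For $N$ filaments with a core of size $\delta\to0$, the same holds whenever $\log(1/\delta)=o(N)$, and this threshold is sharp. For a lattice of vortex lines in a smooth tube we identify the limit in every regime: the Euler equations below the threshold, the Euler equations with vortex tension at the threshold, and the binormal flow above it.
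\end{abstract}

\section{Introduction}

Bessaih, Coghi and Flandoli \cite{BCF1,BCF2} studied families of curves that move one another through a mollified Biot--Savart kernel. In \cite{BCF2} they obtained local solutions of the 3D Euler equations as limits of such families, letting the mollification scale $\delta$ vanish as the number $N$ of curves grows. Their stability constant is doubly exponential in a power of $1/\delta$, so $\delta$ must decrease extremely slowly and the cores of the filaments overlap heavily. Both papers point to the singular kernel as the real problem and leave it open. Here we prove a mean field limit for the singular kernel, and we determine how thin the cores can be before the Euler equations cease to be the limit.

In terms of the vorticity $\xi=\curl v$, the Euler equations in $\R^3$ read
\begin{equation}\label{euler}
\partial_t\xi+(v\cdot\nabla)\xi=(\xi\cdot\nabla)v,\qquad v=K*\xi,\qquad K(x)y=\frac{y\times x}{4\pi|x|^3}.
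\end{equation}
We consider closed curves $\gamma^1_t,\dots,\gamma^N_t$, parametrized by $\sigma\in\T=\R/\Z$, with circulations $\Gamma_j$. A prime denotes $\partial_\sigma$. The \emph{singular system} is
\begin{equation}\label{singular}
\partial_t\gamma^i(\sigma)=\sum_{j\ne i}\Gamma_j\int_\T K\big(\gamma^i(\sigma)-\gamma^j(\tilde\sigma)\big)(\gamma^j)'(\tilde\sigma)\,d\tilde\sigma+\Lambda\,\Gamma_i\,\kappa\mathbf b[\gamma^i](\sigma),
\end{equation}
where $\kappa\mathbf b[\gamma]=\gamma'\times\gamma''/|\gamma'|^3$ and $\Lambda\ge0$. The velocity that a curved filament induces on itself is infinite. It is either discarded, as for point vortices ($\Lambda=0$), or replaced by the local induction term ($\Lambda>0$), as is usual in filament models \cite{KMD,Schwarz}. The \emph{mollified system} of \cite{BCF2} is
\begin{equation}\label{mollified}
\partial_t\gamma^i(\sigma)=\sum_{j=1}^N\Gamma_j\int_\T K^\delta\big(\gamma^i(\sigma)-\gamma^j(\tilde\sigma)\big)(\gamma^j)'(\tilde\sigma)\,d\tilde\sigma .
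\end{equation}
We take the mollifier radial. For this system we write $\Lambda=\frac1{4\pi}\log(1/\delta)$.

We recall some related work. In two dimensions the limit from point vortices to the Euler equations is well understood \cite{GHL,Schochet,Serfaty}. In three dimensions, the convergence of vortex blob and filament methods with overlapping cores goes back to Beale and Majda \cite{BM} and Greengard \cite{Greengard}. The results closest to ours are those of Hou and Lowengrub \cite{HL} and Cottet, Goodman and Hou \cite{CGH}, who removed the smoothing for a three-dimensional lattice of point elements. There the elements are not curves and there is no self-induction. Well-posedness for a mollified filament with $\delta$ fixed is studied in \cite{BB,BG}, a statistical theory of nearly parallel filaments in \cite{LM}, and the link between concentrated Euler flows and the binormal flow in \cite{JS}.

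As in \cite{BCF1}, the family of curves is described by the current
\begin{equation}\label{current}
\xi^N_t(\theta)=\sum_{j=1}^N\Gamma_j\int_\T\theta(\gamma^j_t)\cdot(\gamma^j_t)'\,d\sigma .
\end{equation}
Our main result is Theorem \ref{main}. For every compactly supported initial vorticity in $H^s$, $s>3/2$, it provides filaments that evolve by \eqref{singular} or \eqref{mollified}, stay smooth and disjoint on a fixed time interval, and whose currents converge to the solution of \eqref{euler}. Apart from $\delta\to0$ in \eqref{mollified}, the only condition is $\Lambda=o(N)$. In particular $\Lambda=0$ is allowed in \eqref{singular}.

This rests on the more precise Theorem \ref{lattice}. There the initial vorticity is a smooth tube of closed vortex lines, and the filaments are a lattice of those lines with spacing $h$, so that $N\asymp h^{-2}$. The limit is decided by $\nu=\lim h^2\Lambda$.
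\begin{itemize}
\item If $\nu=0$, the filaments converge to the Euler flow, with a rate, for as long as that flow is smooth.
\item If $0<\nu<\infty$, they converge to a solution of
\begin{equation}\label{hvbk}
\partial_tv+(v\cdot\nabla)v+\nabla\Pi=\nu\,\phi\,(\xi\cdot\nabla)\mathbf t,\qquad \operatorname{div}v=0 .
\end{equation}
Here $\mathbf t$ is the unit tangent to the vortex lines and $\phi$ is the circulation of the filaments divided by $h^2$. Where $\phi=1$, this is the zero temperature Hall--Vinen--Bekarevich--Khalatnikov equation of superfluid helium; see \cite{Holm}.
\item If $\nu=\infty$, each filament follows the binormal flow on a faster time scale.
\end{itemize}
Two restrictions should be stated. The initial curves are specially prepared, and we claim nothing for arbitrary or random configurations. Also, for a general vorticity the result is local in time, as in \cite{BCF2}, and comes without a rate.

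The proof follows all translates of the lattice at once. This lifts the finite system to an equation for a map of three continuous variables, and the limit equations become the boundary case $h=\delta=0$ of a single family. We estimate this family uniformly, in Sobolev spaces where a derivative across the filaments counts as two derivatives along them. The mutual interaction is then a discrete singular integral, as in \cite{GHL,HL}. The self-induction loses two derivatives, and an exact cancellation recovers them. As is customary for the binormal flow, we use constant speed parametrizations and estimate normal components.

Section \ref{notation} fixes the notation. Section \ref{lifted} introduces the lifted dynamics and estimates its two terms. Section \ref{meanfield} proves well-posedness and stability, approximates a general vorticity by tubes, and ends with the two mean field theorems.

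\section{Notations and definitions}\label{notation}

\subsection{Spaces of functions}

Let $\Omega\subset\R^2$ be a finite union of open discs with disjoint closures, and let $\Sigma=\overline\Omega\times\T$. Points of $\Sigma$ are written $p=(a,\sigma)$. Increments are written $q=(b,\tau)$, with $|\tau|\le1/2$. We denote by $\langle F\rangle$ the mean of $F$ in $\sigma$, and by $(\cdot,\cdot)$ the scalar product of $L^2(\Sigma)$. The derivative $\partial^\alpha=\partial_\sigma^{\alpha_0}\partial_{a_1}^{\alpha_1}\partial_{a_2}^{\alpha_2}$ has \emph{weight} $[\alpha]=\alpha_0+2\alpha_1+2\alpha_2$, and
\[
\|F\|_m^2=\sum_{[\alpha]\le m}\|\partial^\alpha F\|^2_{L^2(\Sigma)} .
\]
For $m$ even we have
\begin{align}
\|\partial^\alpha F\|_\infty&\le C\|F\|_0^{1-\vartheta}\|F\|_m^{\vartheta},&&\vartheta=([\alpha]+3)/m\le1,\label{interp}\\
\|\partial^\alpha F(\cdot+q)-\partial^\alpha F\|_{L^2(\Sigma\cap(\Sigma-q))}&\le C|q|^{1/2}\|F\|_m,&&[\alpha]\le m-1.\label{half}
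\end{align}
To see this, apply in the variable $a$ an extension operator bounded on all Sobolev spaces. With $w=1+|\zeta_\sigma|+|\zeta_a|^{1/2}$, the extension satisfies $\|w^m\hat F\|_{L^2}\le C\|F\|_m$. Then use $w^{-3}\in L^2$ and $|e^{i\zeta\cdot q}-1|\le C|q|^{1/2}w$.

When a derivative of weight at most $m$ acts on a product or a composition, at most one factor receives weight larger than $m/2$. We always estimate the factor that receives the most in $L^2$, and the others in $L^\infty$.

\subsection{Spaces of currents}

Following \cite{BCF2}, we use on $1$-currents the mass norm and the weak norm
\[
|\xi|_{\mathcal M}=\sup\{\xi(\theta):\|\theta\|_\infty\le1\},\qquad
\|\xi\|=\sup\{\xi(\theta):\|\theta\|_\infty+\operatorname{Lip}(\theta)\le1\}.
\]
A vector field $\xi$ is identified with the current $\theta\mapsto\int\xi\cdot\theta\,dx$.

\subsection{Vortex tubes}

Fix a nonzero profile $f\in C_c^\infty(\Omega)$, extended by zero. A \emph{tube} is a smooth embedding $X:\Sigma\to\R^3$. It may have several components, knotted or linked. Its vorticity is
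\[
\xi[X](\theta)=\int_\Sigma\theta(X)\cdot X'\,f(a)\,dp .
\]
This is a smooth, compactly supported, divergence free field, and it does not change when the loops $X(a,\cdot)$ are reparametrized.

We call a tube \emph{$R$-regular of order $n$} if $|X'|=L(a)$ is independent of $\sigma$ and
\[
|X(p)-X(\tilde p)|\ge|p-\tilde p|/R,\qquad |\partial^\alpha X|\le R\quad\text{for }[\alpha]\le n .
\]
For $Y:\Sigma\to\R^3$, let $Y^\perp$ be the component of $Y$ orthogonal to $X'$, and set
\[
\cN(Y)=\|Y\|_0+\|X'\cdot Y'\|_0 .
\]

\section{Lifted Lagrangian dynamics}\label{lifted}

\subsection{The kernels and the lifted equation}

We set $K^0=K$ and, for $0<\delta\le1/2$,
\[
K^\delta(x)y=\delta^{-3}g(|x|^2/\delta^2)\,y\times x .
\]
Here $g\in C^\infty([0,\infty))$ satisfies
\begin{equation}\label{g}
|g^{(n)}(s)|\le C_n(1+s)^{-3/2-n},\qquad \Big|g(s)-\frac1{4\pi s^{3/2}}\Big|\le Cs^{-5/2}.
\end{equation}
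This covers $K^\delta=\rho^\delta*K$ for every radial Schwartz mollifier $\rho$, for which $g(r^2)=(4\pi r^3)^{-1}\int_{|y|<r}\rho$. It also covers the Rosenhead kernel. Uniformly in $\delta\ge0$,
\begin{equation}\label{Kbounds}
|\nabla^nK^\delta(x)|\le C_n|x|^{-2-n},\qquad |K^\delta(x)-K(x)|\le C|x|^{-2}\min(1,\delta^2/|x|^2).
\end{equation}

Let $\mu_0$ be Lebesgue measure on $\R^2\times\T$. For $0<h\le1$ define $\mu_h$ by
\[
\int F\,d\mu_h=h^2\sum_{b\in h\Z^2\setminus\{0\}}\int_\T F(b,\tau)\,d\tau .
\]
We have $\mu_h\{|q|\le r\}\le Cr^3$ for all $r$ and $h$. Hence $|q|^{-s}$ is locally integrable for $s<3$, uniformly in $h$. Write $\Delta F=F(p)-F(p+q)$, and define the mutual interaction and the self-induction of a tube by
\begin{align*}
B_{h,\delta}[X](p)&=\int K^\delta(\Delta X)\,(fX')(p+q)\,d\mu_h(q),\\
S_\delta[X](a,\sigma)&=\frac{4\pi}{\log(1/\delta)}\int_\T K^\delta\big(X(a,\sigma)-X(a,\sigma+\tau)\big)X'(a,\sigma+\tau)\,d\tau,\qquad S_0[X]=\kappa\mathbf b .
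\end{align*}
Fix $\bar\nu\ge1$. For $\lambda=(\varepsilon,\nu,h,\delta)$ in $\mathcal P=[0,1]\times[0,\bar\nu]\times[0,1]\times[0,\frac12]$, put
\[
U_\lambda[X]=\varepsilon B_{h,\delta}[X]+\nu fS_\delta[X].
\]

\begin{definition}
A \emph{solution with parameter $\lambda$} is a smooth family of tubes $X_t$, $t\in[0,T]$, such that
\begin{equation}\label{lift}
\partial_tX=U_\lambda[X]+WX'
\end{equation}
for some scalar function $W$. It is \emph{normalized} if $|X'|$ is independent of $\sigma$ and $\langle X'\cdot\partial_tX\rangle=0$.
\end{definition}

Equation \eqref{lift} is invariant under reparametrization of the loops, so $W$ can be removed by solving $\dot\sigma=-W$. Any solution can also be normalized: parametrize by constant speed, and then shift $\sigma$ by a function of $(t,a)$.

Let $h>0$ and $\lambda=(1,h^2\Lambda,h,\delta)$. Then the loops $X_t(a,\cdot)$ with $a\in h\Z^2$ and $f(a)\ne0$, given the circulations $h^2f(a)$, solve \eqref{singular} if $\delta=0$ and \eqref{mollified} if $\delta>0$, up to reparametrization.

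The self-induction has a convenient form. Omitting the variable $a$, set
\[
Q_\tau Y(\sigma)=\int_0^1Y'(\sigma+s\tau)\,ds,\qquad P_\tau Y(\sigma)=\int_0^1sY''(\sigma+s\tau)\,ds .
\]
Then
\begin{equation}\label{QP}
\tau Q_\tau Y=Y(\sigma+\tau)-Y(\sigma),\qquad \tau P_\tau Y=Y'(\sigma+\tau)-Q_\tau Y .
\end{equation}
Consequently, in any parametrization,
\begin{equation}\label{Srep}
S_\delta[X]=\int G_\tau(Q_\tau X)\times P_\tau X\,dw_\delta(\tau),\qquad G_\tau(z)=k_\delta(\tau,|z|^2)\,z,
\end{equation}
where for $\delta>0$
\[
k_\delta(\tau,r)=4\pi(|\tau|+\delta)\,\tau^2\delta^{-3}g(\tau^2r/\delta^2),\qquad
dw_\delta=\frac{\mathbf 1_{|\tau|\le1/2}\,d\tau}{(|\tau|+\delta)\log(1/\delta)} .
\]
For $\delta=0$ we take $k_0=r^{-3/2}$ and $w_0$ equal to twice the Dirac mass at $0$. In all cases $w_\delta$ is even and has mass at most $2$, and $k_\delta$ is even in $\tau$. By \eqref{g}, each $\partial_r^nk_\delta$ is bounded uniformly in $(\tau,\delta)$ for $r$ in a compact subset of $(0,\infty)$.

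\medskip
\emph{In the rest of this section $m\ge16$ is even and $X$ is $R$-regular of order $m/2+4$. The constants in $\lesssim$ and $O(\cdot)$ depend on $m,R,\Omega,f,g,\bar\nu$, but not on $\lambda\in\mathcal P$.} We drop the parameters from $B,S,U$ when no confusion is possible, and $DB,DS,DU$ denote their linearizations.

If $\|Y\|_{C^2}$ is small enough in terms of $R$, then
\begin{equation}\label{taylor}
|U[X+Y]-U[X]|\lesssim\|Y\|_{C^2},\qquad |U[X+Y]-U[X]-DU[X]Y|\lesssim\|Y\|_{C^2}^2 .
\end{equation}
For $S$ this is immediate from \eqref{Srep}. For $B$, the $n$-th derivative of the integrand along $X+sY$ is $O(|q|^{-2}\|Y\|^n_{C^1})$ by \eqref{Kbounds}.

\begin{lemma}\label{quadrature}
Let $\varphi$ be smooth and supported in $|q|\le2r\le1/2$, with $|\nabla^n\varphi|\le r^{-n}$ for $n\le3$. If $h>0$ and both components of $\zeta_a$ have modulus at most $\pi/h$, then
\[
\Big|\int\varphi\,e^{i\zeta\cdot q}\,(d\mu_h-d\mu_0)\Big|\le Cr\min(h,r)^2 .
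\]
\end{lemma}

\begin{proof}
If $r\le h$, both integrals are $O(r^3)$. If $r>h$, add the missing term $b=0$, which is $O(h^2r)$, and use Poisson summation in $b$. We obtain the sum over $n\in\Z^2$ of the Lebesgue integrals in which $\zeta_a$ is replaced by $\zeta_a+2\pi n/h$. For $n\ne0$ this frequency has modulus at least $c|n|/h$, so three integrations by parts give the bound $Ch^3|n|^{-3}$. These bounds sum to $Ch^3\le Ch^2r$.
\end{proof}

\begin{lemma}\label{consistency}
Uniformly on $\Sigma$,
\[
|B_{h,\delta}[X]-B_{0,\delta}[X]|\lesssim h,\qquad |B_{h,\delta}[X]-B_{h,0}[X]|\lesssim\delta,\qquad |S_\delta[X]-S_0[X]|\lesssim\frac1{\log(1/\delta)} .
\]
\end{lemma}

\begin{proof}
The integrand of $B$ has $q$-derivatives of order $n\le3$ bounded by $C|q|^{-2-n}$. Split it into a part supported away from $q=0$ and smooth dyadic pieces supported where $|q|\sim r$. The first part has Riemann sum error $O(h)$. By Lemma \ref{quadrature} each piece contributes $O(r^{-1}\min(h,r)^2)$, and these sum to $O(h)$.

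The second bound follows from \eqref{Kbounds} and $\mu_h\{|q|\le r\}\le Cr^3$.

For the third, $\log(1/\delta)S_\delta$ is the integral in $\tau$ of $4\pi\tau^2\delta^{-3}g(\tau^2|Q_\tau X|^2/\delta^2)\,Q_\tau X\times P_\tau X$. This function is $O(1/\delta)$ for $|\tau|\le\delta$. For $|\tau|>\delta$ it equals $\kappa\mathbf b/(2|\tau|)+O(1+\delta^2|\tau|^{-3})$, by \eqref{g}.
\end{proof}

\subsection{Properties of the mutual interaction}

\begin{lemma}\label{mutual}
\textup{i)} For all smooth $Y$, $\|DB[X]Y\|_0\lesssim\|Y\|_0$.

\textup{ii)} For $0<[\alpha]\le m$, $\|\partial^\alpha B[X]-DB[X]\partial^\alpha X\|_0\lesssim\|X\|_m$. In particular $\|B[X]\|_m\lesssim\|X\|_m$.

\textup{iii)} For $[\alpha]\le m/2+2$, $|\partial^\alpha B[X]|\lesssim1$.
\end{lemma}

\begin{proof}
i) By definition,
\[
DB[X]Y=\int f(a+b)\big\{(\Delta Y\cdot\nabla)K^\delta(\Delta X)\,X'(p+q)+K^\delta(\Delta X)\,Y'(p+q)\big\}\,d\mu_h .
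\]
In the last term write $Y'(p+q)=-\partial_\tau\Delta Y$ and integrate by parts in $\tau$. Componentwise, $DB[X]$ becomes a finite sum of operators
\[
Y\mapsto\int c(p+q)\,(\partial_iK^\delta)(\Delta X)\,\Delta Y\,d\mu_h(q),
\]
where $c$ is a component of $fX'$.

Let $\chi(q)$ be a cutoff equal to $1$ near $0$, supported in a ball of radius less than $1/8$ and less than $\frac12\operatorname{dist}(\operatorname{supp}f,\partial\Omega)$. Put $A(p)=\nabla X(p)$. This matrix ranges in a compact subset of $GL_3(\R)$ determined by $R$. Since $\Delta X=-A(p)q+O(|q|^2)$, the kernel above differs from $c(p)\chi(q)(\partial_iK^\delta)(-A(p)q)$ by $O(|q|^{-2})$. By Minkowski's inequality the difference defines a bounded operator on $L^2$. In the remaining operator we may cut $Y$ off near $\partial\Omega$ and regard it as a function on $\R^2\times\T$.

For a constant matrix $A$, that operator is, apart from the factor $c(p)$, the Fourier multiplier
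\[
\mathfrak s(A,\zeta)=\int\chi(q)\,(\partial_iK^\delta)(-Aq)\,(1-e^{i\zeta\cdot q})\,d\mu_h(q).
\]
We claim that each $A$-derivative of $\mathfrak s$ is bounded, uniformly in $\zeta,h,\delta$ and locally uniformly in $A\in GL_3(\R)$. The claim is enough, by the usual Calder\'on--Zygmund argument for variable kernels. Indeed, cut $\mathfrak s$ off in $A$ and expand it in a Fourier series in $A$. The operator becomes $\sum_ne_n(A(p))\,\mathfrak s_n(D)$, with $|e_n|=1$ and $\sum_n\|\mathfrak s_n\|_\infty\lesssim1$.

To prove the claim, note that $(\partial_iK^\delta)(-Aq)=-\sum_j(A^{-1})_{ji}\,\partial_{q_j}[K^\delta(-Aq)]$. Up to bounded terms, an $A$-derivative of $\mathfrak s$ is therefore a combination of integrals
\[
\int\partial_jJ(q)\,(1-e^{i\zeta\cdot q})\,d\mu_h(q),\qquad |\nabla^nJ|\lesssim|q|^{-2-n},\quad\operatorname{supp}J\subset\operatorname{supp}\chi .
\]
Decompose $J$ into smooth dyadic pieces $J_r$ supported in $r/2\le|q|\le2r$. For $h=0$ the piece $J_r$ contributes
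\[
-\int\partial_jJ_r\,e^{i\zeta\cdot q}\,dq=O\big(\min(r|\zeta|,(r|\zeta|)^{-1})\big),
\]
and the sum over $r$ is bounded. For $h>0$ the integral is $2\pi/h$-periodic in $\zeta_a$, so we may assume the hypothesis of Lemma \ref{quadrature}. The pieces with $r<h/2$ contribute nothing. The others differ from their Lebesgue counterparts by $O(h^2/r^2)$, which is summable over $r\ge h/2$. This proves the claim.

ii) and iii) Differentiating at fixed $q$, we see that $\partial^\alpha B$ is a sum of terms
\[
\int\nabla^nK^\delta(\Delta X)\big[\Delta\partial^{\beta^1}X,\dots,\Delta\partial^{\beta^n}X\big]\,\partial^{\beta^0}(fX')(p+q)\,d\mu_h ,
\]
with $\beta^0+\dots+\beta^n=\alpha$ and $\beta^1,\dots,\beta^n\neq0$. Each integrand is $O(|q|^{-2})$. This justifies the differentiation and gives iii).

The terms containing $\partial^\alpha X$ or $\partial^\alpha X'$ form $DB[X]\partial^\alpha X$. Consider any other term, and select an index $\beta^i$ of largest weight. The differences corresponding to the other indices are $O(|q|)$. If $i=0$, the integrand has $L^2_p$ norm $O(|q|^{-2}\|X\|_m)$. If $i\ge1$, then $[\beta^i]\le m-1$, and by \eqref{half} the norm is $O(|q|^{-5/2}\|X\|_m)$. Both bounds are integrable.
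\end{proof}

\subsection{Properties of the self-induction}

\begin{lemma}\label{self}
\textup{i)} For all smooth $Y$, $|(Y^\perp,fDS[X]Y)|\lesssim\cN(Y)\|Y\|_0$.

\textup{ii)} If $[\alpha]\in\{m-1,m\}$ and $Y=\partial^\alpha X$, then
\[
\big|\big(Y^\perp,\partial^\alpha(fS[X])-fDS[X]Y\big)\big|\lesssim(\cN(Y)+\|X\|_m)\|Y\|_0 .
\]

\textup{iii)} We have $\|S[X]\|_{m-2}+\|X'\cdot S[X]\|_{m-1}\lesssim\|X\|_m$, and $|\partial^\alpha S[X]|\lesssim1$ for $[\alpha]\le m/2+2$.
\end{lemma}

\begin{proof}
By \eqref{Srep} it suffices to prove bounds uniform in $\tau$, where we may add the contributions of $\tau$ and $-\tau$. We take $\tau\ne0$; the case $\tau=0$ is needed only for $\delta=0$ and follows by continuity. All integrations by parts are at fixed $a$, so we omit the weight $f(a)$ from scalar products. Write $Q=Q_\tau$, $P=P_\tau$, $G=G_\tau(QX)$, $k=k_\delta(\tau,|QX|^2)$ and $Z=Y^\perp$.

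\emph{Step 1: three elementary bounds.} If $|c|+|\partial_sc|\lesssim|\tau|$, an integration by parts in $s$ gives
\begin{equation}\label{F1}
\Big\|\int_0^1c(p,s)\,Y'(\sigma+s\tau)\,ds\Big\|_0\lesssim\|Y\|_0 .
\end{equation}
Let $MY=\int_0^1s^jY'(\sigma+s\tau)\,ds$, with $j=0$ or $j=1$. Writing $X'(\sigma)=X'(\sigma+s\tau)+[X'(\sigma)-X'(\sigma+s\tau)]$ and using \eqref{F1}, we get
\begin{equation}\label{F2}
\|X'\cdot MY\|_0\lesssim\cN(Y).
\end{equation}
Finally, for any vector field $z$,
\begin{equation}\label{F3}
|z|\lesssim1,\quad|z\cdot X'|\lesssim|\tau|\qquad\Longrightarrow\qquad|(Z,z\times MY)|\lesssim\cN(Y)\|Z\|_0 .
\end{equation}
Indeed, the tangential part of $z$ is covered by \eqref{F1}. For the normal part, $Z\times z^\perp$ is parallel to $X'$, and \eqref{F2} applies.

Now $QX=X'+O(\tau)$, $QX'=X''+O(\tau)$ and $X'\cdot X''=0$. Hence
\[
PX=\tfrac12X''+O(\tau),\qquad G'=kX''+O(\tau),
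\]
and both of these fields are admissible in \eqref{F3}.

\emph{Step 2: proof of i).} The linearization of $G\times PX$ is
\[
G\times PY+k\,QY\times PX+2\,\partial_rk\,(QX\cdot QY)\,QX\times PX .
\]
The second term is handled by \eqref{F3}, and the third by \eqref{F1} and \eqref{F2}.

In the first term write $Y=Z+yX'$, where $y=X'\cdot Y/L^2$. Then $\|y\|_0+\|y'\|_0\lesssim\cN(Y)$, and
\[
G\times P(yX')=k\int_0^1s\,QX(\sigma)\times\big(y''X'+2y'X''+yX'''\big)(\sigma+s\tau)\,ds .
\]
The coefficient $QX(\sigma)\times X'(\sigma+s\tau)$ and its $s$-derivative are $O(\tau)$. Applying \eqref{F1} to $y'$, we find $\|G\times P(yX')\|_0\lesssim\cN(Y)$.

It remains to bound $I(\tau)=(Z,G\times PZ)$. Put $Z_+(\sigma)=Z(\sigma+\tau)$. By \eqref{QP},
\[
I(\tau)=\int\Big[\frac1\tau\det(Z,G,Z_+')-\frac1{\tau^2}\det(Z,G,Z_+)\Big]dp .
\]
We have $Q_{-\tau}X(\sigma+\tau)=Q_\tau X(\sigma)$, and $k_\delta$ is even in $\tau$. The shift $\sigma\mapsto\sigma+\tau$ and the antisymmetry of the determinant therefore give
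\[
I(-\tau)=\int\Big[\frac1\tau\det(Z',G,Z_+)+\frac1{\tau^2}\det(Z,G,Z_+)\Big]dp .
\]
The most singular terms cancel in the sum. Integrating by parts in $\sigma$,
\[
I(\tau)+I(-\tau)=-\frac1\tau\int\det(Z,G',Z_+)\,dp=-(Z,G'\times QZ).
\]
Since $X'\cdot Z'=-X''\cdot Z$, we have $\cN(Z)\lesssim\|Z\|_0$. Thus \eqref{F3}, applied with $Z$ in place of $Y$, bounds this expression by $C\|Z\|_0^2$.

\emph{Step 3: proof of ii).} Expand $\partial^\alpha(fG\times PX)$ by the Leibniz rule. The operators $Q$ and $P$ raise the weight by $1$ and $2$. A derivative in $a$ falling on another factor lowers the weight by $2$. So, apart from the terms in the linearization, the only term that can contain a derivative of $X$ of weight larger than $m$ arises when exactly one $\sigma$-derivative falls on $G$. It is
\[
\alpha_0\,f\,G'\times\int_0^1sY'(\sigma+s\tau)\,ds ,
\]
and it is covered by \eqref{F3}. All other terms are $O(\|X\|_m)$ in $L^2$.

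\emph{Step 4: proof of iii).} Only the bound on $X'\cdot S$ does not follow at once from \eqref{Srep}. For $[\beta]\le m-1$, the only term of $\partial^\beta(X'\cdot(G\times PX))$ that can have weight larger than $m$ is $k\,(X'\times QX)\cdot P\partial^\beta X$. Here $X'\times QX=O(\tau)$, and $\|\tau P\partial^\beta X\|_0\lesssim\|X\|_m$ by \eqref{QP}.
\end{proof}

\section{Mean field result for the 3D Euler equations}\label{meanfield}

\subsection{Local well-posedness for the lifted equation}

For a normalized solution, the function $X'\cdot\partial_tX$ has mean zero in $\sigma$, and its $\sigma$-derivative is $X''\cdot U+L\partial_tL$. Hence
\begin{equation}\label{W}
W=L^{-2}\big(\partial_\sigma^{-1}(X''\cdot U)-X'\cdot U\big),
\end{equation}
where $\partial_\sigma^{-1}F$ is the primitive of $F-\langle F\rangle$ with mean zero.

\begin{lemma}\label{energy}
Let $X_t$ be a smooth family of $R$-regular tubes of order $12$, and let $W$ satisfy $|\partial_tX'|+|W|+|W'|\lesssim1$. Suppose that
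\[
\partial_tY=DU_\lambda[X]Y+WY'+\omega X'+F
\]
for some scalar function $\omega$. Then
\[
\frac d{dt}\|Y^\perp\|_0^2\le C\,\cN(Y)\|Y\|_0+2(Y^\perp,F).
\]
\end{lemma}

\begin{proof}
Write $Y=Z+yX'$ with $Z=Y^\perp$. Since $Z\cdot X'=0$, we have $\frac12\frac d{dt}\|Z\|_0^2=(Z,\partial_tY-y\,\partial_tX')$, and the term $\omega X'$ drops out. Moreover
\[
(Z,WY')=-\tfrac12(W'Z,Z)+(Z,WyX'').
\]
Lemmas \ref{mutual} i) and \ref{self} i) bound the term with $DU_\lambda$.
\end{proof}

\begin{proposition}\label{apriori}
Let $X$ be a normalized solution with parameter $\lambda\in\mathcal P$, which is $R$-regular of order $12$ on a time interval $[0,T_1)\subset[0,T]$. Then for every even $m\ge16$ we have $\sup_{t<T_1}\|X_t\|_m\le C$, where $C$ depends on $m,R,T$ and $\|X_0\|_m$, but not on $\lambda$.
\end{proposition}

\begin{proof}
By \eqref{interp}, a bound on $\|X\|_m$ gives regularity of order $m-3$, and $m-3\ge(m+2)/2+4$. By induction on $m$ we may therefore assume that $X$ is $R$-regular of order $m/2+4$.

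\emph{Step 1: the tangential velocity.} Lemmas \ref{mutual} and \ref{self} give $\|U\|_{m-2}+\|X'\cdot U\|_{m-1}\lesssim\|X\|_m$. A derivative of the odd weight $m-1$ contains a $\sigma$-derivative, so $\|\partial_\sigma^{-1}F\|_{m-1}\lesssim\|F\|_{m-2}$. From \eqref{W} and \eqref{lift} we deduce
\begin{equation}\label{Wbounds}
\|W\|_{m-1}+\|\partial_tX\|_{m-2}\lesssim\|X\|_m,\qquad|\partial^\beta W|+|\partial^\beta\partial_tX|\lesssim1\quad\text{for }[\beta]\le m/2+2 .
\end{equation}

\emph{Step 2: the tangential components.} Let $0<[\alpha]\le m$ and $Y=\partial^\alpha X$. We have
\[
\tfrac12\partial^\alpha|X'|^2=X'\cdot Y'+r_\alpha,\qquad r_\alpha=\frac12\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta X'\cdot\partial^{\alpha-\beta}X' .
\]
This function is independent of $\sigma$, so it equals its mean. Therefore
\begin{equation}\label{constraint}
X'\cdot Y'=-\langle X''\cdot Y\rangle+\langle r_\alpha\rangle-r_\alpha .
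\end{equation}
In general $\|r_\alpha\|_0\lesssim\|X\|_{[\alpha]}$, and if $\alpha_0=0$ then $\|r_\alpha\|_0\lesssim\|X\|_{[\alpha]-1}$. In particular $\cN(Y)\lesssim\|X\|_{[\alpha]}$.

Now let $[\alpha]\ge m-1$. If $\alpha_0\ge1$, the last bound with one $\sigma$-derivative fewer gives $\|X'\cdot Y\|_0\lesssim\|X\|_{[\alpha]-1}$. If $\alpha_0=0$, then $[\alpha]=m$. In that case \eqref{constraint}, the identity $X''\cdot Y=X''\cdot Y^\perp$ and Poincar\'e's inequality give
\[
\|X'\cdot Y\|_0\lesssim\|\langle X'\cdot Y\rangle\|_0+\|Y^\perp\|_0+\|X\|_{m-1}.
\]
Treating first the weight $m-1$ and then the weight $m$, we conclude that $\|X\|_m^2$ is comparable to
\[
\cE=\|X\|_{m-2}^2+\sum_{m-1\le[\alpha]\le m}\|(\partial^\alpha X)^\perp\|_0^2+\sum_{[\alpha]=m,\ \alpha_0=0}\|\langle X'\cdot\partial^\alpha X\rangle\|_0^2 .
\]

\emph{Step 3: the energy estimate.} The derivative of the first term of $\cE$ is $O(\cE)$ by \eqref{Wbounds}.

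For the second term, $Y=\partial^\alpha X$ satisfies the equation of Lemma \ref{energy} with $\omega=\partial^\alpha W$ and
\[
F=\varepsilon(\partial^\alpha B-DB\,Y)+\nu\big(\partial^\alpha(fS)-fDS\,Y\big)+\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta W\,\partial^{\alpha-\beta}X' .
\]
By Lemmas \ref{mutual} ii) and \ref{self} ii) and by \eqref{Wbounds}, we have $|(Y^\perp,F)|\lesssim\|X\|_m^2$.

For the third term, apply $\partial^\alpha$ to $\langle X'\cdot\partial_tX\rangle=0$ and integrate by parts in $\sigma$. This gives
\[
\partial_t\langle X'\cdot Y\rangle=2\langle\partial_tX'\cdot Y\rangle-\sum_{0<\beta<\alpha}\binom\alpha\beta\langle\partial^\beta\partial_tX\cdot\partial^{\alpha-\beta}X'\rangle .
\]
Since $\alpha_0=0$, both $\beta$ and $\alpha-\beta$ have weight at most $m-2$. By \eqref{Wbounds} the right side is $O(\|X\|_m)$ in $L^2$.

Altogether $d\cE/dt\lesssim\cE$, and Gronwall's lemma ends the proof.
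\end{proof}

\begin{theorem}\label{local}
Let $X_0$ be a tube with constant speed parametrization. There is $T_1>0$ such that, for every $\lambda\in\mathcal P$, a normalized solution starting from $X_0$ exists on $[0,T_1]$. It can be continued as long as it stays $R$-regular of order $12$ for some fixed $R$.
\end{theorem}

\begin{proof}
Suppose first that $h,\delta>0$. Then $U_\lambda[X]$ is a finite sum of integrals
\[
\int_\T K^\delta\big(X(a,\sigma)-X(a+b,\tilde\sigma)\big)X'(a+b,\tilde\sigma)\,d\tilde\sigma
\]
with smooth coefficients and a smooth kernel. So $\partial_tX=U_\lambda[X]$ is a locally Lipschitz differential equation in each Banach space $\{X:X,X'\in C^n(\Sigma)\}$. The vector $X'$ solves a linear equation whose coefficient is bounded in terms of the lengths of the loops; in particular it does not vanish. The derivatives of each higher order solve linear equations, given the lower ones. Hence a smooth solution exists as long as the lengths remain bounded. We normalize it.

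Choose $R$ so that $X_0$ is $R/2$-regular of order $12$. While $X$ is $R$-regular of order $12$, Proposition \ref{apriori} and \eqref{Wbounds} give $\|X_t\|_{16}\le C$ and $\|X_t-X_0\|_0\le Ct$. By \eqref{interp}, $|\partial^\alpha(X_t-X_0)|\le Ct^{1/16}$ for $[\alpha]\le12$. Thus $X$ stays $R$-regular up to a time $T_1$ independent of $\lambda$. On $[0,T_1]$ all norms $\|X_t\|_m$ and $\|\partial_tX_t\|_m$ are bounded independently of $\lambda$.

If $h$ or $\delta$ is zero, replace the vanishing parameters by positive numbers tending to zero. By the Arzel\`a--Ascoli theorem, a subsequence of the solutions converges in $C([0,T_1];C^n)$ for every $n$. Lemma \ref{consistency} and \eqref{taylor} allow us to pass to the limit in \eqref{lift} and \eqref{W}. Smoothness in time follows from the equation.

Finally, a solution that is $R$-regular of order $12$ on $[0,T')$ has a smooth limit at $T'$, by Proposition \ref{apriori}. It can be restarted from there.
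\end{proof}

\subsection{Stability with respect to the parameters}

\begin{theorem}\label{stability}
Let $\bar X$ be a normalized solution on $[0,T]$ with parameter $\bar\lambda$. For $\lambda\in\mathcal P$ put
\[
d=\sup_{t\le T}\big\|U_\lambda[\bar X_t]-U_{\bar\lambda}[\bar X_t]\big\|_\infty .
\]
If $d$ is small enough, the normalized solution $X$ with parameter $\lambda$ and $X_0=\bar X_0$ exists on $[0,T]$. It is $R$-regular of order $12$, and for all $n$ and all $\vartheta\in(0,1)$
\[
\sup_{t\le T}\|X_t-\bar X_t\|_{C^n}\le C_{n,\vartheta}\,d^{\,\vartheta}.
\]
The smallness threshold, $R$ and $C_{n,\vartheta}$ do not depend on $\lambda$. In particular, normalized solutions are unique.
\end{theorem}

\begin{proof}
Choose $R$ so that $\bar X$ is $R/2$-regular of order $12$ on $[0,T]$. Let $X$ be any normalized solution with parameter $\lambda$ and $X_0=\bar X_0$, and put $Y=X-\bar X$. We work on the largest initial time interval on which $X$ is $R$-regular of order $12$ and $\|Y\|_0\le\eta$.

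On this interval $\|Y\|_{16}\le C$, independently of $\eta$ and $\lambda$. By \eqref{interp}, if $\eta$ is small then $X$ is in fact $\frac34R$-regular, \eqref{taylor} applies, and
\begin{equation}\label{quadratic}
\|Y\|_{C^2}^2\lesssim\|Y\|_0^{9/8}.
\end{equation}
Below, $Y^\perp$ and $\cN(Y)$ refer to $\bar X$.

By \eqref{W} and \eqref{taylor}, $|W-\bar W|\lesssim\|Y\|_{C^2}+d$. Subtracting the two equations, we get
\[
\partial_tY=DU_\lambda[\bar X]Y+\bar WY'+(W-\bar W)\bar X'+F,\qquad|F|\lesssim\|Y\|_{C^2}^2+d .
\]
The function $\bar X'\cdot Y'+\frac12|Y'|^2=\frac12(L^2-\bar L^2)$ is independent of $\sigma$. Hence
\[
\bar X'\cdot Y'=-\langle\bar X''\cdot Y^\perp\rangle+O(\|Y\|_{C^2}^2).
\]
With \eqref{quadratic} this gives $\cN(Y)\lesssim\|Y\|_0$. With Poincar\'e's inequality it also shows that, for small $\eta$, $\|Y\|_0^2$ is comparable to
\[
\cE=\|Y^\perp\|_0^2+\|\langle\bar X'\cdot Y\rangle\|_0^2 .
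\]
Since both solutions are normalized, $\langle\bar X'\cdot\partial_tY\rangle=-\langle Y'\cdot\partial_tX\rangle$. Therefore
\[
\partial_t\langle\bar X'\cdot Y\rangle=\langle(\partial_t\bar X'+\partial_tX')\cdot Y\rangle .
\]
Together with Lemma \ref{energy}, this yields $d\cE/dt\lesssim\cE+d^2$, so that $\|Y\|_0\le Cd$.

If $Cd<\eta$, both conditions defining the time interval hold with room to spare. By Theorem \ref{local} the interval is then all of $[0,T]$. The $C^n$ estimate follows from \eqref{interp} and Proposition \ref{apriori} with $m$ large. Uniqueness is the case $d=0$.
\end{proof}

The same proof gives uniqueness of smooth solutions of \eqref{singular} and \eqref{mollified} consisting of disjoint embedded curves. One replaces $\Omega$ by the finite set of labels. Lemma \ref{self} holds loop by loop, and the mutual interaction then has a smooth kernel.

\subsection{Approximation of the vorticity by tubes}

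Vortex lines are not closed in general. We now approximate a given vorticity by tubes, with a bound that keeps the Euler lifespan from shrinking. Let $\psi_j$, $j\ge0$, be the Littlewood--Paley kernels at frequency $2^j$, and set
\[
\|v\|_{B^1_{\infty,1}}=\|v\|_\infty+\sum_{j\ge0}2^j\|\psi_j*v\|_\infty .
\]
This norm controls $\|\nabla v\|_\infty$. We use the following known result; see \cite{PP} and \cite[Chapter 7]{BCD}, together with the continuation criterion of \cite{BKM}.

\begin{theorem}\label{besov}
There are constants $c,C>0$ with the following property. If $v_0\in\bigcap_mH^m(\R^3)$ is divergence free, the smooth solution of the Euler equations exists for $0\le t\le c/\|v_0\|_{B^1_{\infty,1}}$, and on this interval $\|v_t\|_{B^1_{\infty,1}}\le C\|v_0\|_{B^1_{\infty,1}}$.
\end{theorem}

\begin{lemma}\label{tubes}
Let $\xi_0\in H^s(\R^3)$, $s>3/2$, be nonzero, divergence free and compactly supported, and let $v_0=K*\xi_0$. For small $\ell>0$ there is a tube, with label set $\Omega^\ell$ and profile $f^\ell\ge0$, whose vorticity $\xi_0^\ell$ is supported in a fixed ball and such that $v_0^\ell=K*\xi_0^\ell$ satisfies
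\[
\sup_\ell\|v_0^\ell\|_{B^1_{\infty,1}}<\infty,\qquad\lim_{\ell\to0}\|v_0^\ell-v_0\|_{L^2}=0 .
\]
\end{lemma}

\begin{proof}
The field $\xi_0$ is H\"older continuous with some exponent $\eta\in(0,1)$, and $v_0\in C^1$. Outside a ball $v_0$ is a gradient. Cutting off its potential and subtracting the resulting gradient, we obtain a compactly supported field $\mathbf m\in C^1$ with $\curl\mathbf m=\xi_0$.

\emph{Step 1: integer fluxes.} We use the familiar device of rounding a lattice potential. Divide $\R^3$ into cubes of side $\ell$, and orient the edges $E$ and the faces $F$. Choose integers $n_E$ with
\[
\ell^2n_E=\int_E\mathbf m\cdot dl+r_E,\qquad|r_E|\le\ell^2/2 .
\]
Let $n_F=\sum_{E\subset\partial F}\pm n_E$, with the incidence signs. By Stokes' theorem,
\begin{equation}\label{flux}
\ell^2n_F=\int_F\xi_0\cdot dS+\sum_{E\subset\partial F}\pm r_E .
\end{equation}
Thus $|n_F|\le n_*$ for some $n_*$ independent of $\ell$, and $n_F=r_E=0$ outside a fixed ball. The total integer flux out of each cube is zero.

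\emph{Step 2: the tube.} Mark $n_*$ distinct interior points on each face, in a periodic way. Let $|n_F|$ strands cross $F$ at the first $|n_F|$ marked points, in the direction given by the sign of $n_F$. To each crossing attach a frame of the face that depends only on the orientation of the face and the direction of crossing, and is positively oriented with respect to that direction.

In each cube, pair the incoming strands with the outgoing ones, and join them by disjoint smooth arcs that are straight and normal to the faces near their ends. Thicken the arcs to disjoint embedded cylinders $\overline D\times[0,1]$, where $D$ is the unit disc. We require that near their ends the cylinders be straight products given by the chosen frames. This is possible because any two positively oriented frames can be joined. After rescaling the cube to unit size, only finitely many patterns occur. We fix one choice for each pattern, with a common small radius.

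The cylinders glue to finitely many disjoint embeddings of $\overline D\times\T$, that is, to a tube. On each label disc take the profile $\ell^2f_1$, where $0\le f_1\in C_c^\infty(D)$ and $\int f_1=1$. In each cube, the resulting vorticity is one of finitely many smooth fields evaluated at a translate of $x/\ell$. Hence
\begin{equation}\label{scale}
\|\xi_0^\ell\|_\infty+\ell\|\nabla\xi_0^\ell\|_\infty\le C .
\end{equation}

\emph{Step 3: weak approximation.} We claim that, for smooth $\theta$,
\begin{equation}\label{weak}
|(\xi_0^\ell-\xi_0)(\theta)|\le C\sum_{\mathcal C}\ell^3\sup_{\mathcal C}\big(\ell^\eta|\theta|+\ell|\nabla\theta|\big),
\end{equation}
where $\mathcal C$ runs over the cubes in a fixed ball. Let $F^*$ be the oriented segment joining the centres of the two cubes adjacent to $F$.

In each cube, compare a vortex line with the broken line through the centre of its entry face, the centre of the cube and the centre of its exit face. Together with two segments lying in the faces, these form a closed curve of length $O(\ell)$. The circulation of $\theta$ around it is $O(\ell^2\sup_{\mathcal C}|\nabla\theta|)$. The added segments cancel between adjacent cubes. So, up to the error in \eqref{weak},
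\[
\xi_0^\ell(\theta)=\sum_F\ell^2n_F\int_{F^*}\theta\cdot dl .
\]
Insert \eqref{flux}. The first term gives a Riemann sum for $\int\xi_0\cdot\theta\,dx$, again with the error in \eqref{weak}. The second gives the sum over $E$ of $r_E$ times the circulation of $\theta$ around the square formed by the four segments $F^*$ with $F\supset E$. Each of these products is $O(\ell^4\sup|\nabla\theta|)$, with the supremum over the four adjacent cubes. This proves \eqref{weak}.

\emph{Step 4: the norms.} For $2^j\ell\le1$, testing \eqref{weak} with translates of $\psi_j$ gives
\[
\|\psi_j*(\xi_0^\ell-\xi_0)\|_\infty\le C(\ell^\eta+2^j\ell).
\]
For $2^j\ell>1$, \eqref{scale} gives $\|\psi_j*\xi_0^\ell\|_\infty\le C/(2^j\ell)$. Also $\|\psi_j*\xi_0\|_\infty\le C2^{-\eta j}$. Hence $\sum_j\|\psi_j*\xi_0^\ell\|_\infty$ is bounded. Since $2^j\|\psi_j*v_0^\ell\|_\infty\le C\|\psi_j*\xi_0^\ell\|_\infty$ and $\|v_0^\ell\|_\infty\le C$, the Besov bound follows.

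Finally, $\xi_0^\ell-\xi_0$ is bounded in $L^2$, and by \eqref{weak} its Fourier transform tends to zero locally uniformly. As $|\zeta|^{-2}$ is locally integrable in $\R^3$ and vanishes at infinity, $v_0^\ell\to v_0$ in $L^2$.
\end{proof}

\subsection{Mean field result}

Fix a tube $X_0$ with profile $f$, parametrized by constant speed. For $0\le\nu<\infty$, let $X^\nu$ be the normalized solution starting from $X_0$ with parameter $(1,\nu,0,0)$. Let $X^\infty$ be the one with parameter $(0,1,0,0)$. They exist for a positive time by Theorem \ref{local}. Put $\xi^\nu_t=\xi[X^\nu_t]$. Up to tangential motion,
\[
\partial_tX^\nu=(K*\xi^\nu)(X^\nu)+\nu f\kappa\mathbf b,\qquad\partial_tX^\infty=f\kappa\mathbf b .
\]
For any smooth family of tubes, an integration by parts gives
\begin{equation}\label{transport}
\frac d{dt}\,\xi[X_t](\theta)=\int_\Sigma(\curl\theta)(X)\cdot(\partial_tX\times X')\,f\,dp .
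\end{equation}
Since $\kappa\mathbf b\times X'=\mathbf t'$ with $\mathbf t=X'/|X'|$, it follows that $v=K*\xi^\nu$ solves \eqref{hvbk} with $\phi=f\circ(X^\nu)^{-1}$. For $\nu=0$ these are the Euler equations.

Conversely, suppose that the Euler solution with initial vorticity $\xi[X_0]$ is smooth on $[0,T]$, and let $\Phi_t$ be its flow. By Cauchy's formula, $\Phi_t\circ X_0$ is a solution with parameter $(1,0,0,0)$. Thus $X^0$ exists on $[0,T]$, and $\xi^0$ is the Euler vorticity.

\begin{theorem}\label{lattice}
For $h>0$ consider the $N\asymp h^{-2}$ filaments
\[
\gamma^a_0=X_0(a,\cdot),\qquad\Gamma_a=h^2f(a),\qquad a\in h\Z^2,\ f(a)\ne0 .
\]
Let $h\to0$ along a sequence. Evolve the filaments either by \eqref{singular} with any $\Lambda=\Lambda_h\ge0$, in which case we set $\delta=0$, or by \eqref{mollified} with any $\delta=\delta_h\to0$. Put $\nu_h=h^2\Lambda$.

\textup{i)} Suppose that $\nu_h\to\nu\in[0,\infty)$ and that $X^\nu$ exists on $[0,T]$. For small $h$ the filaments exist on $[0,T]$, are smooth and embedded, and stay at distance at least $ch$ from one another. After reparametrization, for all $n$ and all $\vartheta\in(0,1)$,
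\[
\sup_{t\le T}\Big(\max_a\|\gamma^a_t-X^\nu_t(a,\cdot)\|_{C^n}+\|\xi^N_t-\xi^\nu_t\|\Big)\le C_{n,\vartheta}\big(h+\delta+|\nu_h-\nu|\big)^\vartheta .
\]

\textup{ii)} Suppose that $\nu_h\to\infty$ and that $X^\infty$ exists on $[0,T]$. Then the same conclusions hold for $\gamma^a_{t/\nu_h}$ and $\xi^N_{t/\nu_h}$, with limits $X^\infty$ and $\xi^\infty$, and with the bound $C_{n,\vartheta}(h+1/\nu_h)^\vartheta$.

\textup{iii)} Suppose that the Euler solution $\xi^0$ is smooth on $[0,T]$, and that the matrix
\[
M_0=\int_\Sigma f^2\,\frac{X_0'\otimes X_0'}{|X_0'|}\,dp
\]
is not a multiple of the identity, as is the case for any circular vortex ring. Then the filaments exist on $[0,T]$ for small $h$ and satisfy $\sup_{t\le T}\|\xi^N_t-\xi^0_t\|\to0$ if and only if $\Lambda=o(N)$. For \eqref{mollified} this means $\log(1/\delta)=o(N)$.
\end{theorem}

\begin{proof}
i) Apply Theorem \ref{stability} with $\bar X=X^\nu$ and $\lambda=(1,\nu_h,h,\delta)$. For \eqref{mollified} we have $\nu_h/\log(1/\delta)=h^2/4\pi$. So in both cases Lemma \ref{consistency} gives $d\lesssim h+\delta+|\nu_h-\nu|$. The filaments are the loops of the resulting solution $X$ with labels in $h\Z^2$. Their separation follows from the $R$-regularity of $X$, and their convergence from Theorem \ref{stability}.

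If $\|\theta\|_\infty+\operatorname{Lip}(\theta)\le1$, replacing $X$ by $X^\nu$ in \eqref{current} changes $\xi^N_t(\theta)$ by $O(\|X-X^\nu\|_{C^1})$. What remains is a Riemann sum of the Lipschitz function $a\mapsto f(a)\int_\T\theta(X^\nu)\cdot(X^\nu)'\,d\sigma$. It equals $\xi^\nu_t(\theta)+O(h)$.

ii) After the change of time, the parameter is $\lambda=(1/\nu_h,1,h,\delta)$. We compare it with $(0,1,0,0)$. For \eqref{mollified} we have $1/\log(1/\delta)\le1/\nu_h$. So in both cases $d\lesssim1/\nu_h$, and we conclude as in i).

iii) The condition $\Lambda=o(N)$ means $\nu_h\to0$, and it is sufficient by i). If it fails, pass to a subsequence with $\nu_h\to\nu\in(0,\infty]$. Choose a symmetric trace free matrix $H$ with $\operatorname{tr}(HM_0)\ne0$, and a field $\theta\in C_c^\infty$ with $\curl\theta=Hx$ near the tube. Then
\[
\int_\Sigma f^2\,HX_0\cdot\mathbf t'\,dp=-\operatorname{tr}(HM_0)\ne0 .
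\]
If $\nu<\infty$, \eqref{transport} shows that $(\xi^\nu_t-\xi^0_t)(\theta)$ has derivative $-\nu\operatorname{tr}(HM_0)$ at $t=0$. So the limit given by i) differs from $\xi^0_t$ for small $t>0$. If $\nu=\infty$, \eqref{transport} shows that $\xi^\infty_t\ne\xi[X_0]$ for small $t>0$. By ii), $\xi^N_{t/\nu_h}\to\xi^\infty_t$, whereas $\xi^0_{t/\nu_h}\to\xi[X_0]$. In both cases uniform convergence to $\xi^0$ fails.
\end{proof}

\begin{theorem}\label{main}
Let $\xi_0\in H^s(\R^3)$, $s>3/2$, be nonzero, divergence free and compactly supported. There is $T_0>0$, depending only on $\xi_0$, such that the solution $\xi\in C([0,T_0];H^s)$ of \eqref{euler} has the following property.

Consider either the singular system \eqref{singular} with any sequence $0\le\Lambda_N=o(N)$, or the mollified system \eqref{mollified} with any sequence $\delta_N\to0$ such that $\log(1/\delta_N)=o(N)$. For every large $N$ there is a family of at most $N$ closed curves, with circulations $\Gamma_j^N>0$ and $\max_j\Gamma_j^N\to0$, whose evolution exists on $[0,T_0]$ and consists of smooth, embedded, disjoint curves. Its current satisfies
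\[
\sup_N\sup_{t\le T_0}|\xi^N_t|_{\mathcal M}<\infty,\qquad\lim_{N\to\infty}\sup_{t\le T_0}\|\xi^N_t-\xi_t\|=0 .
\]
\end{theorem}

\begin{proof}
Take the tubes of Lemma \ref{tubes}. By Theorem \ref{besov}, the corresponding smooth Euler solutions $v^\ell$ exist on a common interval $[0,T_0]$, with uniformly bounded Lipschitz norms. We shorten $T_0$, if necessary, so that $v=K*\xi$ exists in $C([0,T_0];H^{s+1})$. The vorticities $\xi^\ell_t$ and $\xi_t$ are uniformly bounded and supported in a fixed ball.

The $L^2$ estimate for the difference of two Euler solutions gives
\[
\sup_{t\le T_0}\|v^\ell_t-v_t\|_{L^2}\le C\|v^\ell_0-v_0\|_{L^2}\longrightarrow0 .
\]
Let $\chi$ be a cutoff equal to $1$ on the fixed ball. Then $(\xi^\ell_t-\xi_t)(\theta)=\int(v^\ell_t-v_t)\cdot\curl(\chi\theta)\,dx$. Hence
\begin{equation}\label{ell}
\lim_{\ell\to0}\sup_{t\le T_0}\|\xi^\ell_t-\xi_t\|=0 .
\end{equation}

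Now fix $\ell$. The lattice of spacing $h\le1$ in the corresponding tube has at most $C_\ell h^{-2}$ filaments. Choose $h=(C_\ell/N)^{1/2}$. Then $\nu_h=C_\ell\Lambda_N/N\to0$, where $\Lambda_N=\frac1{4\pi}\log(1/\delta_N)$ in the mollified case. By Theorem \ref{lattice} i), for large $N$ these filaments exist on $[0,T_0]$ and remain smooth, embedded and disjoint. Uniformly in time, their currents converge to $\xi^\ell_t$, and their masses converge to $\|\xi^\ell_t\|_{L^1}$, which is bounded independently of $\ell$. Their circulations tend to zero.

It remains to let $\ell=\ell_N$ tend to zero slowly enough and to use \eqref{ell}.
\end{proof}

\end{document}
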